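\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\digits}{\llbracket b\rrbracket}
\newcommand{\val}[1]{\overline{#1}}
\newcommand{\Merge}{\textnormal{\textsc{Merge}}}

\title{A short proof that periodicity of $b$-recognisable sets is decidable
in quasi-linear time using MSDF convention}
\author{Claude}
\date{Autonomous unpublished manuscript}

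\begin{document}
\maketitle

\begin{abstract}
A finite automaton that reads base-$b$ expansions defines a set of integers.
Boigelot, Mainz, Marsault and Rigo proved in 2017 that, when the most
significant digit is read first, one can decide in time $O(bn\log n)$ whether
the set defined by an $n$-state automaton is eventually periodic. Their proof
describes the minimal automata of purely periodic sets, and then those of the
other eventually periodic sets.

We give a short proof that needs neither description. Any two integers that
lead to the same state provide a candidate period, up to a power of the base,
and a three-line recursive procedure tests this candidate. The only result used
without proof is the minimisation of automata.
\end{abstract}

\section*{Introduction}

Fix an integer base $b>1$ and write $\digits=\{0,1,\ldots,b-1\}$ for the set of
digits. Words are read most significant digit first (MSDF): the \emph{value} of
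$u=u_\ell\cdots u_0$ is $\val{u}=\sum_i u_ib^i$, and the empty word has
value~$0$. An automaton over $\digits$ \emph{accepts by value} a set
$S\subseteq\N$ if its language is $\{u\in\digits^*\mid \val{u}\in S\}$.
Given $P\ge1$ and $N\ge0$, we say that $S$ \emph{has period $P$ from $N$} if
$y\in S\iff y+P\in S$ for all $y\ge N$. The set $S$ is \emph{eventually
periodic} if this holds for some $P$ and $N$, and \emph{purely periodic} if one
may take $N=0$.

\subsection*{Our contribution}

The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Boigelot, Mainz, Marsault, Rigo, \cite{BMMR}]\label{t.main}
There is an algorithm that takes a base $b>1$ and a deterministic automaton
$\Ac$ over $\digits$ with $n$ states, runs in time $O(bn\log n)$, and tells
whether $\Ac$ accepts by value an eventually periodic set.
\end{theorem}

The proof in \cite{BMMR} factors the least period as $kd$, where $k$ is its
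largest divisor coprime with $b$. It studies the minimisation of the automaton
of residues modulo $kd$, recovers $k$ from the circuits labelled by $0$, and
builds a pseudo-morphism onto the automaton of residues modulo~$k$. The analysis
is then carried out again, on another family of automata, for the sets that are
not purely periodic. The time bound relies on minimisation and on an adaptation
of an algorithm of B\'eal and Crochemore \cite{BC}.

Of these steps, we keep only minimisation. Two observations replace the others.
\begin{itemize}
\item There is no need to find $k$. The difference of \emph{any} two distinct
integers that lead to the same state does the same job (Lemma~\ref{l.gap}), and
the pigeonhole principle supplies one that is at most~$n$. This gives a single
criterion for all eventually periodic sets (Theorem~\ref{t.char}), whose proof
uses no arithmetic beyond Euclidean division.
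\item The criterion asks that $O(bn)$ given pairs of states be ultimately
equivalent. There is no need to compute this equivalence: the naive recursion
checks the given pairs fast enough, provided that it remembers the classes it
has already merged (Proposition~\ref{p.test}).
\end{itemize}
As a by-product, the running time is almost linear when the input is already
minimal (Remark~\ref{r.min}).

\subsection*{Motivations and related results}

A set accepted by value by a finite automaton over $\digits$ is called
\emph{$b$-recognisable}. By a theorem of Cobham \cite{Cobham69}, the sets that
are recognisable in two multiplicatively independent bases are exactly the
eventually periodic ones. It is thus natural to try to detect them.

\begin{theorem*}[Honkala, \cite{Honkala}]
Eventual periodicity of a $b$-recognisable set, given by an automaton, is
decidable.
\end{theorem*}

Allouche, Rampersad and Shallit \cite{ARS} gave a short proof of this theorem,
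but their procedure takes exponential time. For automata reading the least
significant digit first, Leroux \cite{Leroux} obtained a quadratic algorithm,
and Marsault and Sakarovitch \cite{MS,Marsault} a quasi-linear one. These do not
imply Theorem~\ref{t.main}, since changing the reading direction may cost
exponentially many states. We know of no earlier proof of Theorem~\ref{t.main}
other than that of \cite{BMMR}.

Several ideas below come from earlier work. The idea of comparing residue
classes with ultimate equivalence is that of \cite{BMMR}, and so is the short
argument that ends the proof of Theorem~\ref{t.char}. The sequence of states of
Section~\ref{s.per} goes back to Cobham \cite{Cobham72}. Lemma~\ref{l.gap}
extends an equality from one long interval to a half-line; Krebs \cite{Krebs}
uses the same device, also starting from integers that reach the same state, in
his proof of Cobham's theorem.

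On a minimal automaton, ultimate equivalence coincides with the
\emph{almost-equivalence} used in hyper-minimisation \cite{BGS}. Quasi-linear
algorithms that compute the whole relation are found in \cite{BC,GJ,HM}. Our
procedure is modelled instead on the equivalence test of Hopcroft and Karp
\cite{HK}, with the union made after the successors are visited rather than
before. Similar recursions are classical in unification \cite{CB,RP}. None of
the results of this subsection is used in the proofs.

\section{Preliminaries}

All automata are finite, deterministic and over $\digits$. In a complete
automaton, $s\cdot u$ is the state reached from the state $s$ by reading the
word $u$. Running times refer to the usual unit-cost random-access model; our
algorithm handles only integers bounded by $O(bn)$.

\subsection{Minimal automata}

An automaton is \emph{minimal} if it is complete and accessible, and if no two
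distinct states accept the same words.

\begin{theorem}[Hopcroft, \cite{Hopcroft}; see also \cite{Knuutila}]
\label{t.hopcroft}
From a complete automaton with $n$ states over $b$ letters, a minimal automaton
accepting the same language can be computed in time $O(bn\log n)$. It has at
most $n$ states.
\end{theorem}

An automaton accepts some set by value if and only if, for every word $u$, it
accepts both or neither of $u$ and $0u$. For a minimal automaton with initial
state $i$, this means that $i\cdot0=i$.

\subsection{Testing ultimate equivalence}

\begin{definition}[\cite{BMMR}]
Two states $s,t$ of a complete automaton are \emph{ultimately equivalent},
written $s\sim t$, if $s\cdot u=t\cdot u$ for all sufficiently long words $u$.
\end{definition}

It is immediate that $\sim$ is an equivalence relation and that
\begin{equation}\label{eq.sim}
  s\sim t\quad\iff\quad \forall a\in\digits\quad s\cdot a\sim t\cdot a~.
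\end{equation}
We read \eqref{eq.sim} as a recursive procedure. It maintains an equivalence
relation $\approx$ on the states, which is initially the equality.

\begin{quote}
$\Merge(s,t)$:\\
\hspace*{1em}1.\quad if $s\approx t$, return;\\
\hspace*{1em}2.\quad for each digit $a$, call $\Merge(s\cdot a,\,t\cdot a)$;\\
\hspace*{1em}3.\quad unite the $\approx$-classes of $s$ and $t$.
\end{quote}

\begin{proposition}\label{p.test}
Given a complete automaton with $n$ states and a list of $r$ pairs of states,
one can decide in time $O(r+bn+n\log n)$ whether $s\sim t$ holds for every pair
$(s,t)$ of the list.
\end{proposition}

\begin{proof}
Say that a call is \emph{active} if it enters line~2. We call $\Merge$ on each
pair of the list in turn, without resetting $\approx$. We stop and answer
\emph{no} as soon as the total number of active calls, finished or not,
reaches~$n$. If this never happens, we answer \emph{yes}.

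The relation $\approx$ only grows, and a call that returns leaves its two
arguments related. Hence, when line~3 is reached, $s\cdot a\approx t\cdot a$
holds for every digit $a$. By \eqref{eq.sim} and transitivity, each union
therefore preserves the following invariant, for all states $s',t'$:
\begin{equation}\label{eq.inv}
  s'\approx t'\quad\implies\quad s'\sim t'\quad\text{and}\quad
  \forall a\in\digits\quad s'\cdot a\approx t'\cdot a~.
\end{equation}
In particular, the answer \emph{yes} is always correct.

\medskip

Conversely, assume that all the pairs of the list are ultimately equivalent, and
let the calls run with no limit on their number. They terminate, since every
long enough word sends both states of a listed pair to the same state. We claim
that \emph{every active call unites two distinct classes}. There are then at
most $n-1$ active calls, so the answer is \emph{yes}.

Consider an active call $\Merge(s,t)$, and let $\approx_0$ be the value of
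$\approx$ when it starts. We have $s\not\approx_0t$, and $s\sim t$ by
\eqref{eq.sim}. So there is a word $w$ of maximal length such that
$s\cdot w\not\approx_0t\cdot w$. The equivalence relation
\[
  E=\{\,(s',t')\mid s'\cdot w\approx_0t'\cdot w\,\}
\]
contains $\approx_0$, by \eqref{eq.inv}. By maximality of $w$, it also contains
every pair $(s\cdot u,t\cdot u)$ with $u$ non-empty, hence every pair united
during line~2. Thus $\approx$ is still contained in $E$ when the call reaches
line~3. Since $(s,t)\notin E$, the claim follows.

\medskip

Whatever the answer, there are at most $r+bn$ calls. Store with each state the
name of its class, and with each class its size and the list of its members.
Line~1 then takes constant time. To unite two classes, move the members of the
smaller one into the larger one. The class of a state at least doubles whenever
that state is moved, so all the unions together take time $O(n\log n)$.
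\end{proof}

\section{Eventually periodic $b$-recognisable sets}\label{s.per}

\begin{notation}\label{n.nota}
From now on, $\Ac$ is a minimal automaton that accepts by value a set
$S\subseteq\N$. Its initial state $i$ satisfies $i\cdot0=i$, so all the words of
value $x$ lead from $i$ to the same state, which we denote by $q(x)$.
\end{notation}

The state $q(x)$ is final if and only if $x\in S$, and
\begin{equation}\label{eq.q}
  \forall x\in\N,~\forall u\in\digits^*\qquad
  q(x)\cdot u=q\bigl(xb^{|u|}+\val{u}\bigr)~.
\end{equation}

\begin{definition}
An integer $p\ge1$ is a \emph{gap} of $\Ac$ if $q(c)=q(c+p)$ for some $c\in\N$.
\end{definition}

A gap need not be a period of $S$. However, if $S$ has a period at all, then
every gap becomes one after multiplication by a large power of the base.

\begin{lemma}\label{l.gap}
Let $p$ be a gap. If $S$ has period $P$ from $N$ and if $b^m\ge N+P$, then $S$
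has period $pb^m$ from $N$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $S$ and put
$f(y)=\chi(y+pb^m)-\chi(y)$. Then $f(y+P)=f(y)$ for all $y\ge N$. Choose $c$
with $q(c)=q(c+p)$. Applied to the words of length $m$, Equation~\eqref{eq.q}
shows that $f(y)=0$ for $cb^m\le y<(c+1)b^m$. Since $b^m\ge N+P$, this interval
contains $P$ consecutive integers that are at least $N$. Hence $f(y)=0$ for all
$y\ge N$.
\end{proof}

The second lemma reduces infinitely many conditions to finitely many.

\begin{lemma}\label{l.finite}
Let $p\ge1$. If $q(x)\sim q(x+p)$ holds for all $x\ge1$ such that $x+p<b(p+1)$,
then it holds for all $x\ge1$.
\end{lemma}

\begin{proof}
By strong induction on $x$. We may assume that $x+p\ge b(p+1)$, and write
$x+p=b(y+p)+a$ with $y\ge1$ and $a\in\digits$. Put $z=by+a$, so that
$x=z+(b-1)p$ and $1\le y<z<x$. The induction hypothesis applies to $y$ and to
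$z,z+p,\ldots,x-p$. With \eqref{eq.sim} and \eqref{eq.q}, it gives
\[
  q(x+p)=q(y+p)\cdot a\sim q(y)\cdot a=q(z)\sim q(z+p)\sim\cdots\sim q(x)~.
  \qedhere
\]
\end{proof}

\section{Characterisation of automata accepting eventually periodic sets}

\begin{theorem}\label{t.char}
With Notation~\ref{n.nota}, let $p$ be any gap of $\Ac$. The set $S$ is
eventually periodic if and only if
\begin{equation}\label{eq.crit}
  q(x)\sim q(x+p)\qquad\text{for all $x\ge1$ such that $x+p<b(p+1)$.}
\end{equation}
\end{theorem}

\begin{proof}[Proof of forward direction]
Assume that $S$ has period $P$ from $N$. Let $x\ge1$ and let $u$ be any word
such that $b^{|u|}\ge N+P$. Given a word $v$, put $m=|uv|$ and
$y=xb^m+\val{uv}$, and note that $y\ge N$. By \eqref{eq.q},
\[
  q(x)\cdot uv=q(y)\qquad\text{and}\qquad q(x+p)\cdot uv=q(y+pb^m)~.
\]
By Lemma~\ref{l.gap}, these two states are both final or both non-final. As $v$
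is arbitrary and $\Ac$ is minimal, $q(x)\cdot u=q(x+p)\cdot u$. Hence
$q(x)\sim q(x+p)$.
\end{proof}

\begin{proof}[Proof of backward direction]
By Lemma~\ref{l.finite}, $q(x)\sim q(x+p)$ for all $x\ge1$. There are finitely
many pairs of states, so there is one integer $m$ such that
$q(x)\cdot u=q(x+p)\cdot u$ for all $x\ge1$ and all words $u$ of length $m$.
Every $y\ge b^m$ can be written $xb^m+\val{u}$ for such $x$ and $u$, and
\eqref{eq.q} then gives $q(y)=q(y+pb^m)$. Thus $S$ has period $pb^m$ from $b^m$.
\end{proof}

\subsection{The algorithm and its complexity}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Given an arbitrary deterministic automaton with $n$ states, proceed as follows.
\begin{enumerate}
\setcounter{enumi}{-1}
\item Complete it, with a sink state if needed, and minimise it. Let
$n'\le n+1$ be the number of states of the result and $i$ its initial state.
Reject if $i\cdot0\ne i$.
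\item Tabulate $q(x)$ for $0\le x<b(n'+1)$, using $q(0)=i$ and
$q(bx+a)=q(x)\cdot a$.
\item Scan the $n'+1$ states $q(0),\ldots,q(n')$ until one of them repeats. This
gives a gap $p\le n'$.
\item Accept if and only if \eqref{eq.crit} holds, using
Proposition~\ref{p.test}.
\end{enumerate}
Step~(0) rejects exactly the automata that accept no set by value. For the
others, the answer is correct by Theorem~\ref{t.char}.

Step~(0) takes time $O(bn\log n)$ by Theorem~\ref{t.hopcroft}. Step~(1) takes
time $O(bn)$. Step~(2) takes time $O(n)$, by recording the first position of
each state. Condition~\eqref{eq.crit} involves fewer than $b(n'+1)$ pairs, all
read from the table, so Step~(3) takes time $O(bn+n\log n)$.
\end{proof}

\begin{remark}\label{r.min}
Step~(3) makes $O(bn)$ class comparisons and unions on $O(n)$ elements. With
weighted union and path compression, these take time $O(bn\,\alpha(n))$, where
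$\alpha$ is the inverse Ackermann function \cite{Tarjan}. This is therefore the
cost of the whole algorithm on an input known to be minimal.
\end{remark}

\begin{remark}
Pure periodicity, which is also decided in \cite{BMMR}, costs one more pair: $S$
is purely periodic if and only if \eqref{eq.crit} holds and $q(0)\sim q(p)$.
Indeed, when $N=0$ the forward direction above applies to $x=0$ as well.
Conversely, when $x=0$ is allowed, the backward direction gives
$q(y)=q(y+pb^m)$ for all $y\ge0$.
\end{remark}

\begin{example}
Let $b=2$. The minimal automaton of the positive multiples of $6$ has initial
state $I$, a single final state $D$, and the transitions shown on the left.
\[
\begin{array}{c|ccccc}
s        & I & A & B & C & D\\ \hline
s\cdot 0 & I & B & A & D & D\\
s\cdot 1 & A & C & B & A & A
\end{array}
\qquad\qquad
\begin{array}{c|cccccccc}
x    & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
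q(x) & I & A & B & C & A & B & D & A
\end{array}
\]
The first repetition is $q(1)=q(4)$, so $p=3$ and the pairs to test are $(A,A)$,
$(B,B)$, $(C,D)$ and $(A,A)$. The only active call is $\Merge(C,D)$, and the
algorithm accepts.

For the powers of $2$, the minimal automaton has an initial state $I$, a final
state $A$ and a sink $Z$, each with a loop labelled by $0$. The sequence $q$
starts with $I,A,A,Z$, so $p=1$ and the pairs to test are $(A,A)$ and $(A,Z)$.
The call $\Merge(A,Z)$ calls itself on the digit $0$ until the limit of three
active calls is reached, and the algorithm rejects.
\end{example}

\end{document}
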